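# A short proof of the regret bound for ℓ₁-randomized zero-order optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akhavan, Chzhen, Pontil and Tsybakov bounded the regret of dual averaging with a two-point gradient estimator randomized on the ℓ₁-sphere. Their proof rests on a weighted Poincaré inequality for that sphere and on Stokes' theorem for Lipschitz functions. We replace both by one calculation along the axis-parallel chords of the ℓ₁-ball. The resulting proof is self-contained and lowers their constant from 11.9 to 6.33, with the same algorithm and parameters.

## 1. The theorem

Let $d\ge3$ and $p,q\in[1,\infty]$, and write $\|\cdot\|_*$ for the dual norm of $\|\cdot\|_p$. We make the assumptions of [1].

* The set $\Theta\subset\mathbb R^d$ is compact and convex.
* The function $V:\Theta\to\mathbb R$ is convex and lower semicontinuous, and $\sup V-\inf V\le R^2$. It is 1-strongly convex: for $x,x'\in\Theta$ and $v\in\partial V(x)$,
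$$V(x')\ge V(x)+\langle v,x'-x\rangle+\tfrac12\|x'-x\|_p^2 .$$
* The losses $f_1,f_2,\ldots:\mathbb R^d\to\mathbb R$ are fixed in advance, convex, and $L$-Lipschitz for $\|\cdot\|_q$.

Let $\zeta_1,\zeta_2,\ldots$ be independent and uniform on the unit ℓ₁-sphere. Given step sizes $\eta_t>0$ and widths $h_t>0$, the algorithm of [1] is
$$x_t=\arg\min_{x\in\Theta}\Big\{\frac{V(x)}{\eta_t}+\sum_{s<t}\langle g_s,x\rangle\Big\},$$
$$g_t=\frac d{2h_t}\Big(f_t(x_t+h_t\zeta_t)+\xi_t'-f_t(x_t-h_t\zeta_t)-\xi_t''\Big)\operatorname{sign}\zeta_t .$$
Here $\xi'_t,\xi''_t$ are noise variables and the sign is taken coordinatewise. Fix any $y\in\Theta$ and put
$$\mathrm{Reg}_T=\mathbb E\sum_{t=1}^T\big(f_t(x_t)-f_t(y)\big).$$
We use the abbreviations
$$K=d^{\frac12+\frac1{q\wedge2}-\frac1p},\qquad r=q\wedge\log d\ \ (\ge1),\qquad b=\frac{r\,d^{1/r}}{d+1},\qquad a=\sqrt6+\sqrt{12}.$$
The number $b$ equals $\mathrm b_q(d)$ of [1].

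**Theorem 1.** *Suppose that $\xi_t'=\xi_t''$ almost surely for all $t$. For all constant parameters $\eta_t=\eta$ and $h_t=h$,*
$$\mathrm{Reg}_T\le\frac{R^2}\eta+2\eta TL^2K^2+LbhT.\tag{1}$$
*In particular, for $\eta=\dfrac{R}{aLK\sqrt T}$ and any $h\le\dfrac{7RK}{100\,b\sqrt T}$,*
$$\mathrm{Reg}_T\le 6.33\,RL\sqrt{T\,d^{\,1+\frac2{q\wedge2}-\frac2p}}.\tag{2}$$
*If $a$ is replaced by $\sqrt2$ in the step size, the constant becomes $2.9$.*

The main theorem of [1], its Theorem 1, is (2) with 11.9 in place of 6.33. Sections 3 and 4 contain the whole proof. Section 5 derives the noisy and adaptive variants.

## 2. Previous proofs and what is new

The bound of [1] matches or improves earlier two-point bounds of Duchi, Jordan, Wainwright and Wibisono [6] and of Shamir [15]. Its main difficulty is the second moment of $g_t$. I know of two existing approaches.

**A Poincaré inequality.** Following Barthe and Wolff [4], the authors of [1] prove a weighted Poincaré inequality on the ℓ₁-sphere in four steps.

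1. They write $\zeta$ as a normalized Laplace vector, independent of its normalizing factor [12].
2. They tensorize the Poincaré inequality for the Laplace law [5].
3. They differentiate through the normalization map and compute the resulting moments.
4. They pass from smooth to Lipschitz functions by mollification.

This gives $\operatorname{Var}G(\zeta)\le12(1+\sqrt2)^2/d^2$ for every $G$ that is 1-Lipschitz for $\|\cdot\|_2$. The same authors later sharpened the constants [2].

**Concentration of measure.** Janz, El-Mhamdi and Akhavan [8] obtain high-probability bounds for general sampling spheres. For the ℓ₁-sphere they quote the concentration theorem of Schechtman and Zinn [13]. That theorem contains the variance bound, and is used without explicit constants.

Both [1] and [8] need a separate argument for the mean of $g_t$, namely Stokes' theorem extended to Lipschitz functions by mollification.

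**The new argument.** A symmetric finite difference is an odd function of $\zeta$. It therefore has mean zero even after we condition on all the magnitudes $|\zeta_i|$, so only the effect of flipping signs has to be controlled. Flipping one sign moves $\zeta$ to the other end of a chord of the ball. Fubini's theorem along these chords gives the mean of the estimator. The same identity, after Cauchy–Schwarz, gives its second moment, with the constant 4 in place of $12(1+\sqrt2)^2\approx70$.

The proof uses no Laplace variables, continuous Poincaré inequality, concentration theorem, Stokes' theorem or mollification. Beyond elementary integration and convexity, it needs two textbook facts: a Lipschitz function is differentiable almost everywhere, and on each line it is the integral of its derivative. The Poincaré inequality of [1] for general functions is bypassed, not reproved.

Several ingredients are classical. Sign symmetries and one-dimensional estimates along coordinate lines are used for unconditional measures by Klartag [9, Section 5] and by Barthe and Klartag [3]. Cauchy–Schwarz with a power weight is the usual device for Hardy's inequality. Averaging the loss over a ball goes back to [10, 7]. The dual averaging calculation is standard [14] and is included for completeness. The contribution is the proof of Lemma 2, which to my knowledge is new.

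## 3. The chord lemma

Let $B_d$ be the unit ℓ₁-ball of $\mathbb R^d$, whose volume is $|B_d|=2^d/d!$. Let $U$ be uniform in $B_d$ and let $\zeta$ be uniform on its boundary.

**Lemma 2.** *Let $G:\mathbb R^d\to\mathbb R$ be $\Lambda$-Lipschitz for $\|\cdot\|_2$, with $G(-u)=-G(u)$. Then*
$$d\,\mathbb E[G(\zeta)\operatorname{sign}\zeta]=\mathbb E\nabla G(U)\qquad\text{and}\qquad\mathbb E\,G(\zeta)^2\le\frac{4\Lambda^2}{(d+1)^2}.$$

**Proof.** Let $\zeta^{i,\pm}$ be $\zeta$ with its $i$-th coordinate replaced by $\pm|\zeta_i|$. These two points are the ends of a chord $C_i$ of $B_d$, parallel to the $i$-th axis. Put
$$D_i=\tfrac12\big(G(\zeta^{i,+})-G(\zeta^{i,-})\big)=\tfrac12\int_{C_i}\partial_iG .$$

Deleting the $i$-th coordinate maps the $2^d$ congruent facets of $B_d$ affinely onto the $2^{d-1}$ orthant pieces of $B_{d-1}$, two facets to each piece. So the image of $\zeta$ is uniform in $B_{d-1}$. By Fubini's theorem, every integrable $\varphi$ satisfies
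$$\mathbb E\int_{C_i}\varphi=\frac1{|B_{d-1}|}\int_{B_d}\varphi=\frac2d\,\mathbb E\varphi(U).\tag{3}$$

*The mean.* Flipping the sign of $\zeta_i$ preserves the law of $\zeta$. Hence, by (3),
$$\mathbb E[G(\zeta)\operatorname{sign}\zeta_i]=\mathbb ED_i=\tfrac1d\,\mathbb E\,\partial_iG(U).$$

*The second moment.* Given $|\zeta_1|,\dots,|\zeta_d|$, the vector $\varepsilon=\operatorname{sign}\zeta$ is uniform on $\{-1,1\}^d$. Expand $G(\zeta)=\sum_Sc_S\varepsilon_S$ in the orthonormal basis $\varepsilon_S=\prod_{j\in S}\varepsilon_j$, where $S\subset\{1,\dots,d\}$. Then $\varepsilon_iD_i=\sum_{S\ni i}c_S\varepsilon_S$. Since $G$ is odd, $c_\emptyset=0$. Therefore
$$\mathbb E\,G(\zeta)^2=\mathbb E\sum_Sc_S^2\le\mathbb E\sum_i\sum_{S\ni i}c_S^2=\sum_i\mathbb ED_i^2.\tag{4}$$

Take the weight $w(u)=\|u\|_1^{(d-1)/2}$. On each half of $C_i$, the norm $\|u\|_1$ runs through a subinterval of $[0,1]$ at unit speed. Also $\mathbb P(\|U\|_1\le s)=s^d$. Thus
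$$\int_{C_i}w\le2\int_0^1s^{\frac{d-1}2}\,\mathrm ds=\frac4{d+1},\qquad\mathbb E\frac1{w(U)}=d\int_0^1s^{\frac{d-1}2}\,\mathrm ds=\frac{2d}{d+1}.$$
By Cauchy–Schwarz,
$$D_i^2\le\frac14\int_{C_i}w\cdot\int_{C_i}\frac{(\partial_iG)^2}w\le\frac1{d+1}\int_{C_i}\frac{(\partial_iG)^2}w .$$
Insert this in (4) and apply (3):
$$\mathbb E\,G(\zeta)^2\le\frac2{d(d+1)}\,\mathbb E\frac{\|\nabla G(U)\|_2^2}{w(U)}\le\frac{4\Lambda^2}{(d+1)^2}.\qquad\blacksquare$$

## 4. Proof of Theorem 1

We first treat a single round.

**Lemma 3.** *Let $f:\mathbb R^d\to\mathbb R$ be convex and $L$-Lipschitz for $\|\cdot\|_q$. Let $x,y\in\mathbb R^d$ and $h>0$, and put $g=\frac d{2h}\big(f(x+h\zeta)-f(x-h\zeta)\big)\operatorname{sign}\zeta$. Then*
$$\mathbb E\|g\|_*^2\le4L^2K^2\qquad\text{and}\qquad f(x)-f(y)\le\langle\mathbb Eg,x-y\rangle+Lbh .$$

**Proof.** The function $G(u)=\big(f(x+hu)-f(x-hu)\big)/(2h)$ is odd. It is $\Lambda$-Lipschitz for $\|\cdot\|_2$ with $\Lambda=Ld^{\frac1{q\wedge2}-\frac12}$. We have $g=d\,G(\zeta)\operatorname{sign}\zeta$ and $\|\operatorname{sign}\zeta\|_*=d^{1-1/p}$. So Lemma 2 gives
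$$\mathbb E\|g\|_*^2\le4d^{2-2/p}\Lambda^2=4L^2K^2 .$$

Lemma 2 and the symmetry of $U$ also give $\mathbb Eg=\mathbb E\nabla f(x+hU)$. By convexity,
$$\langle\mathbb Eg,x-y\rangle\ge\mathbb Ef(x+hU)-\mathbb Ef(y+hU)\ge f(x)-f(y)-Lh\,\mathbb E\|U\|_q .$$
The last step uses Jensen's inequality at $x$ and the Lipschitz bound at $y$.

It remains to check that $\mathbb E\|U\|_q\le b$. The variable $X=|U_1|$ has density $d(1-s)^{d-1}$ on $[0,1]$. The derivative of $s^r(1-s)^d$ integrates to zero on this interval, so
$$(d+r)\,\mathbb EX^r=r\,\mathbb EX^{r-1}\le r\,(\mathbb EX^r)^{1-1/r}.$$
Hence $(\mathbb EX^r)^{1/r}\le r/(d+1)$. Since $r\le q$, we get $\mathbb E\|U\|_q\le\mathbb E\|U\|_r\le(d\,\mathbb EX^r)^{1/r}\le b$. ∎

**Proof of Theorem 1.** Shift $V$ so that $\min V=0$. Let
$$F_t(x)=\frac{V(x)}\eta+\sum_{s<t}\langle g_s,x\rangle,\qquad m_t=F_t(x_t)=\min_\Theta F_t .$$
Minimality of $x_t$ means that $-\eta\sum_{s<t}g_s\in\partial V(x_t)$. By strong convexity, every $x\in\Theta$ satisfies
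$$F_{t+1}(x)\ge m_t+\frac{\|x-x_t\|_p^2}{2\eta}+\langle g_t,x\rangle\ge m_t+\langle g_t,x_t\rangle-\frac\eta2\|g_t\|_*^2 .\tag{5}$$
Take $x=x_{t+1}$ and sum over $t$. Since $m_1=0$ and $m_{T+1}\le F_{T+1}(y)$,
$$\sum_{t=1}^T\langle g_t,x_t-y\rangle\le\frac{R^2}\eta+\frac\eta2\sum_{t=1}^T\|g_t\|_*^2 .\tag{6}$$

The noise cancels in $g_t$, so $x_t$ is a function of $\zeta_1,\dots,\zeta_{t-1}$. Apply Lemma 3 conditionally on these variables and take expectations in (6). This gives (1).

For the stated parameters, the right side of (1) is at most $(a+2/a+0.07)\,RLK\sqrt T$. The bracket is below $6.33$ for $a=\sqrt6+\sqrt{12}$, and below $2.9$ when $a$ is replaced by $\sqrt2$. ∎

## 5. The noisy and adaptive variants

This section is not needed for Theorem 1. It shows that the same lemmas give the other regret bounds of [1].

Put $\nu_t=(\xi'_t-\xi''_t)/2$. Assume that the sequence $(\nu_t)$ is independent of $(\zeta_t)$ and that $\mathbb E\nu_t^2\le\sigma^2$. This covers the adversarial noise assumption of [1], and canceling noise is the case $\sigma=0$. Write
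$$N=d^{2-1/p},\qquad Q=\sqrt{r\,d^{1+1/r-1/p}}\ \ge\sqrt{bN},\qquad S_t=\Big(\sum_{s\le t}\|g_s\|_*^2\Big)^{1/2}.$$
The *adaptive step size* of [1] is $\eta_t=R/(cS_{t-1})$ with $c=\sqrt{2.75}$. When $S_{t-1}=0$, any positive value gives the same $x_t$.

**Theorem 4.**

**(a)** *Let $\sigma>0$, and use the constant parameters*
$$h=\Big(\frac{\sqrt2R\sigma N}{Lb}\Big)^{1/2}T^{-1/4},\qquad\eta=\frac R{\sqrt T}\Big(a^2L^2K^2+\theta\,\frac{\sigma^2N^2}{h^2}\Big)^{-1/2}.$$
*For $\theta=\frac12$,*
$$\mathrm{Reg}_T\le6.26\,RLK\sqrt T+2.38\,Q\sqrt{RL\sigma}\,T^{3/4}.$$
*For $\theta=1$, the same bound holds with $2.46$ in place of $2.38$.*

**(b)** *Let $\sigma=0$. With the adaptive step size and any $h_t\le\frac{7RK}{200\,b\sqrt t}$,*
$$\mathrm{Reg}_T\le10.25\,RLK\sqrt T .$$

**(c)** *With the adaptive step size and $h_t=\gamma(RN/b)^{1/2}t^{-1/4}$, where $\gamma=(6.65\sqrt6)^{1/2}$,*
$$\mathrm{Reg}_T\le10.18\,RLK\sqrt T+(1.3\,\sigma+5.4\,L)\,Q\sqrt R\,T^{3/4}.$$

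These correspond to Theorems 2, 3 and 4 of [1], whose constants are $(11.9,\,2.4)$, $110.6$ and $(110.6,\,5.9)$ respectively.

There is one discrepancy in [1]. The proof of its Theorem 2 uses the step size with $\theta=\frac12$, while the statement prints the one with $\theta=1$. Part (a) recovers the constant 2.4 for the step size used in that proof. For the printed step size I obtain only 2.46.

**Proof.** Condition on the whole sequence $(\nu_s)$ and on $\zeta_1,\dots,\zeta_{t-1}$. With $G$ as in Lemma 3,
$$g_t=d\,\big(G(\zeta_t)+\nu_t/h_t\big)\operatorname{sign}\zeta_t .$$
Both $\operatorname{sign}\zeta_t$ and $G(\zeta_t)$ have conditional mean zero. So the noise leaves the conditional mean of $g_t$ unchanged, and adds $N^2\nu_t^2/h_t^2$ to that of $\|g_t\|_*^2$. Lemma 3 yields
$$\mathrm{Reg}_T\le\mathbb E\sum_{t=1}^T\langle g_t,x_t-y\rangle+Lb\sum_{t=1}^Th_t,\qquad\mathbb E\|g_t\|_*^2\le4L^2K^2+\frac{\sigma^2N^2}{h_t^2}.\tag{7}$$

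*Part (a).* Put $\tau=\sigma N/h$ and $M=(a^2L^2K^2+\theta\tau^2)^{1/2}$. Then $\max(aLK,\sqrt\theta\,\tau)\le M\le aLK+\sqrt\theta\,\tau$. By (6) and (7),
$$\begin{aligned}\mathrm{Reg}_T&\le R\sqrt T\Big(M+\frac{4L^2K^2+\tau^2}{2M}\Big)+LbhT\\&\le\Big(a+\frac2a\Big)RLK\sqrt T+\Big(\sqrt\theta+\frac1{2\sqrt\theta}\Big)R\tau\sqrt T+LbhT .\end{aligned}$$
With $Z=\sqrt{RL\sigma bN}\,T^{3/4}$, we have $R\tau\sqrt T=2^{-1/4}Z$ and $LbhT=2^{1/4}Z$. Substituting the two values of $\theta$ proves (a).

*Parts (b) and (c).* We first prove a form of the scale-free bound of Orabona and Pál [11]:
$$\sum_{t=1}^T\langle g_t,x_t-y\rangle\le\big(c+1/c+\sqrt8\big)RS_T\le5.09\,RS_T .\tag{8}$$
Define $F_t$ and $m_t$ as before, with $\beta_t=cS_{t-1}/R$ in place of $1/\eta$. If $\beta_t=0$, then $F_t\equiv0$. Since $V\ge0$ and $\beta_t$ is nondecreasing, the first inequality of (5) still holds. Summing it gives
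$$\sum_{t=1}^T\langle g_t,x_t-y\rangle\le cRS_T+\sum_{t=1}^T\delta_t,\qquad\delta_t=\max_{x\in\Theta}\Big\{\langle g_t,x_t-x\rangle-\frac{\beta_t}2\|x-x_t\|_p^2\Big\}.$$
Strong convexity at the minimizer of $V$ shows that $\Theta$ has $\ell_p$-diameter at most $\sqrt8R$. So $0\le\delta_t\le\sqrt8R\|g_t\|_*$. Also $2\beta_t\delta_t\le\|g_t\|_*^2$. Therefore
$$(S_t+S_{t-1})\,\delta_t\le(2S_{t-1}+\|g_t\|_*)\,\delta_t\le(1/c+\sqrt8)R\,(S_t^2-S_{t-1}^2).$$
Thus $\delta_t\le(1/c+\sqrt8)R\,(S_t-S_{t-1})$, which also holds trivially when $S_t=0$. Telescoping proves (8).

Now combine (7), (8) and $\mathbb ES_T\le(\mathbb ES_T^2)^{1/2}$:
$$\mathrm{Reg}_T\le10.18\,RLK\sqrt T+5.09\,R\sigma N\Big(\sum_{t=1}^Th_t^{-2}\Big)^{1/2}+Lb\sum_{t=1}^Th_t .$$
For (b), use $\sum_{t\le T}t^{-1/2}\le2\sqrt T$. For (c), use $\sum_{t\le T}t^{1/2}\le T^{3/2}$ and $\sum_{t\le T}t^{-1/4}\le\frac43T^{3/4}$, together with $5.09/\gamma<1.3$ and $4\gamma/3<5.4$. ∎
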